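\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\title{A Short Proof of the Transverse Instability of Stokes Waves at Finite Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Creedon, Nguyen and Strauss proved that, for all but finitely many depths, small Stokes waves are spectrally unstable under transverse perturbations. Their proof uses computer algebra to find a third-order coefficient and its limits in shallow and deep water. We give a short proof, checkable by hand, in which this coefficient is never evaluated. We show that it can vanish only where four quantities attached to the linear resonance satisfy a nontrivial polynomial relation, and that any such relation holds at only finitely many depths.
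\end{abstract}

\maketitle

\section{Introduction}

We study gravity waves on the surface of an ideal fluid in irrotational motion over a flat bottom at depth $h$. A \emph{Stokes wave} is a periodic wave that travels at constant speed in the horizontal direction $x$ and does not depend on the other horizontal variable $y$. Waves of period $2\pi$ and small amplitude $\eps$ form an analytic curve, whose existence at finite depth goes back to Struik \cite{Struik}.

The instability of these waves under perturbations depending on $y$ was observed numerically by McLean \emph{et al.} \cite{MMMSY,McLean}. For perturbations with the same period in $x$ as the wave, it was proved by Creedon, Nguyen and Strauss, first at infinite depth \cite{CNS1} and then at all but finitely many finite depths \cite{CNS2}. Perturbations with other longitudinal periods are treated by Jiao, Rodrigues, Sun and Yang \cite{JRSY} at finite depth and by Berti, Maspero and Radakovic \cite{BMR} at infinite depth. For the resonance considered here, \cite{BMR} takes the decisive nonvanishing result from \cite{CNS1}. The purpose of this paper is to give a simple proof of the main theorem of \cite{CNS2}. We know of no earlier proof other than the original one.

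Consider perturbations proportional to $e^{\lambda t+i\alpha y}$ and $2\pi$-periodic in $x$, and put $\beta=\alpha^2$. The exponents $\lambda$ are the eigenvalues of an operator $\cL_{h,\eps,\beta}$, written out in \eqref{def:L}. With the notation
\begin{equation}\label{notation}
c_0=\sqrt{\tanh h},\qquad \rho_k=\sqrt{k^2+\beta},\qquad \Omega_k=\rho_k\tanh(h\rho_k),\qquad \gamma_k=\sqrt{\Omega_k},
\end{equation}
its eigenvalues at $\eps=0$ are $i(c_0k\pm\gamma_k)$, $k\in\Z$. There is exactly one $\beta_*=\beta_*(h)>0$ at which
\begin{equation}\label{resonance}
c_0-\gamma_1=-2c_0+\gamma_2=:\sigma
\end{equation}
(Lemma \ref{lem:res}). The instability comes from the double eigenvalue $i\sigma$.

\begin{theo}[{\cite[Theorem 1.1]{CNS2}}]\label{theo:main}
The following holds for all but finitely many $h\in(0,\infty)$. There are $\eps_{\max},\delta_{\max}>0$ such that, for $|\eps|<\eps_{\max}$ and $|\delta|<\delta_{\max}$, the operator $\cL_{h,\eps,\beta_*+\delta}$ has the eigenvalues
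\begin{equation}\label{eigenvalues}
\lambda_\pm=i\Big(\sigma+\frac12T(\eps,\delta)\Big)\pm\frac12\sqrt{\Delta(\eps,\delta)}.
\end{equation}
Here $T$ and $\Delta$ are real-valued and real analytic, with $T=O(|\delta|+\eps^2)$ and $\Delta=O(\delta^2+\eps^4)$. Moreover, there are $\kappa_0\in\R$ and $\kappa_1>0$ such that, if
\begin{equation}\label{curve}
\delta=\kappa_0\eps^2+\theta\eps^3,\qquad |\theta|<\kappa_1,
\end{equation}
then for each $\theta$ and all sufficiently small $\eps\ne0$ we have $\Delta(\eps,\delta)>0$, and $\operatorname{Re}\lambda_+$ is positive and of exact order $|\eps|^3$.
\end{theo}

As in \cite{CNS2}, the unstable eigenvalues lie approximately on an ellipse; see Corollary \ref{cor:ellipse}.

\begin{rema}
In \cite{CNS2} the bounds are written $T=O(\delta)$ and $\Delta=O(\delta^2)$. They must be read with $\eps^2$ counted as being of order $\delta$, as above, and this is what the expansions in \cite{CNS2} give. Indeed, $\Delta(0,\delta)/\delta^2$ has a negative limit as $\delta\to0$. If $\Delta$ were divisible by $\delta^2$, it could therefore never be positive near the origin.
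\end{rema}

\begin{rema}
Our argument does not locate the exceptional depths. Beyond Theorem \ref{theo:main}, it is shown in \cite{CNS2} that the third-order coefficient vanishes for at least one depth, and found numerically that it vanishes only at $h\approx0.25065$. We do not reprove these additional facts.
\end{rema}

We now describe the proof. The theorem hinges on the nonvanishing of a coefficient $b(h)$, which couples the Fourier modes $1$ and $-2$ at order $\eps^3$. In \cite{CNS2} the corresponding coefficient is obtained from a conformal mapping and a third-order expansion of Kato's similarity transformation. It is computed with Mathematica, and so are its asymptotics as $h\to0$ and $h\to\infty$. We replace all of this by three observations.
\begin{enumerate}
\item Eliminating the surface elevation leaves a scalar equation in the physical variables. Its Schur complement gives $b$ as a sum of four terms.
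\item Up to a nonzero factor, $b$ is a polynomial in $c_0,\gamma_1,\Omega_0,\beta_*$. When these are regarded as independent variables, only one of the four terms contains $\beta_*^3$. Hence the polynomial is not zero.
\item A nonzero polynomial in these four quantities vanishes at only finitely many depths. For large $h$ it is a power series in four exponentials with rationally independent rates, so one monomial dominates. At $h=0$ it is analytic in $\sqrt h$.
\end{enumerate}
The only coefficient of the Stokes wave whose value we use is the leading term $\eps\cos x$ of the surface.

Several ingredients are borrowed. The linearized operator and the scaling \eqref{curve} are those of \cite{CNS1,CNS2}. A Lyapunov--Schmidt reduction was used for the modulational instability by Nguyen and Strauss \cite{NS}. The analyticity of the Dirichlet--Neumann operator is proved by flattening, as in Nicholls and Reitich \cite{NR}, and its Taylor coefficients come from the recursion of Craig and Sulem \cite{CS}. The band structure in Section \ref{sec:exp}, and the principle that only the extreme harmonics contribute to $b$, were developed for longitudinal isolas by Berti, Corsi, Maspero and Ventura \cite{BCMV}, who prove nonvanishing through shallow-water asymptotics and a combinatorial identity. Isolating a dominant exponential is a classical device. To our knowledge, observations (2) and (3) are new in this problem.

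Section \ref{sec:setup} derives the scalar equation and Section \ref{sec:res} reduces it to a $2\times2$ matrix. Section \ref{sec:exp} establishes (2). Section \ref{sec:proof} establishes (3) and proves the theorem. No result proved in \cite{CNS1,CNS2} is used.

\section{Transverse perturbations of Stokes waves}\label{sec:setup}

We write $\T=\R/2\pi\Z$, $H^s=H^s(\T;\C)$, $D=-i\p_x$ and $e_k=e^{ikx}$. The $l$th Fourier coefficient of a function $f$ is $\widehat f(l)$. For an operator $A$, the matrix entry $A_{l,k}$ is the $l$th Fourier coefficient of $Ae_k$. Constants may depend on $h$.

\subsection{Stokes waves}
Let $z=\eta(x,y,t)$ be the free surface, $\psi$ the velocity potential on it, and $G(\eta)$ the Dirichlet--Neumann operator of the domain $\{-h<z<\eta\}$ with a Neumann condition at the bottom. With unit gravity, in a frame moving with speed $c$, the water wave system is
\begin{equation}\label{ww}
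\p_t\eta=c\,\p_x\eta+G(\eta)\psi,\qquad
\p_t\psi=c\,\p_x\psi-\eta-\frac12|\nabla\psi|^2+\frac{(G(\eta)\psi+\nabla\eta\cdot\nabla\psi)^2}{2(1+|\nabla\eta|^2)}.
\end{equation}
Let $\cR$ be the ring of complex rational functions of $c_0$ without poles in $(0,1)$. We use the classical Stokes expansion in the following form; see \cite[Section 2]{BMV2} and \cite[Theorem 1.2 and Appendix A]{BMV3}.

\begin{theo}\label{theo:Stokes}
For $h>0$ and $s>5/2$, the Stokes waves form a family $(\eta^*,\psi^*,c^*)\in H^s\times H^s\times\R$ of real steady solutions of \eqref{ww}, analytic in $\eps$ near $0$, with $c^*=c_0+c_2\eps^2+O(\eps^4)$ and
\begin{align*}
\eta^*&=\eps\cos x+\eps^2(\eta_{2,0}+\eta_{2,2}\cos2x)+\eps^3(\eta_{3,1}\cos x+\eta_{3,3}\cos3x)+O(\eps^4),\\
\psi^*&=\eps c_0^{-1}\sin x+\eps^2\psi_{2,2}\sin2x+\eps^3(\psi_{3,1}\sin x+\psi_{3,3}\sin3x)+O(\eps^4).
\end{align*}
As functions of the depth, all the coefficients $c_2,\eta_{n,j},\psi_{n,j}$ belong to $\cR$.
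\end{theo}

We fix $s=5$.

\subsection{The linearized operator}
Let $V^*$ and $B^*$ be the horizontal and vertical velocities of the Stokes wave at the surface. Linearizing \eqref{ww} in the good unknowns $(\bar\eta,\bar\psi-B^*\bar\eta)$ (see \cite{Lannes,NS}) and separating the factor $e^{i\alpha y}$, one obtains the operator
\begin{equation}\label{def:L}
\cL_{h,\eps,\beta}=\begin{bmatrix}\p_x(p\,\cdot)&G_{\eps,\beta}\\-a&p\,\p_x\end{bmatrix}:(H^1)^2\to(L^2)^2,
\end{equation}
where $p=c^*-V^*$, $a=1-p\,\p_xB^*$ and $G_{\eps,\beta}f=e^{-i\alpha y}G(\eta^*)(fe^{i\alpha y})$. Since $G(\eta^*)\psi^*=-c^*\eta^*_x$, we have
\[
B^*=\frac{(\psi_x^*-c^*)\eta^*_x}{1+(\eta^*_x)^2},\qquad V^*=\psi^*_x-B^*\eta_x^*,
\]
and therefore
\begin{equation}\label{pa}
p=\frac{c^*-\psi^*_x}{1+(\eta^*_x)^2},\qquad a=1+p\,\p_x(p\,\eta^*_x).
\end{equation}
In particular $p=c_0$ and $a=1$ when $\eps=0$.

In \cite{CNS2} the operator \eqref{def:L} is further conjugated by $(v_1,v_2)\mapsto(\zeta'\cdot(v_1\circ\zeta),\,v_2\circ\zeta)$, where the diffeomorphism $\zeta$ comes from a conformal mapping. This does not change the eigenvalues, and we omit that step.

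\subsection{The Dirichlet--Neumann operator}
Explicitly, $G_{\eps,\beta}f=(\phi_z-\eta^*_x\phi_x)|_{z=\eta^*}$, where
\begin{equation}\label{elliptic}
\phi_{xx}+\phi_{zz}=\beta\phi\ \text{ for }-h<z<\eta^*(x),\qquad \phi|_{z=\eta^*}=f,\qquad \phi_z|_{z=-h}=0.
\end{equation}
By standard elliptic regularity $G_{\eps,\beta}$ maps $H^1$ into $L^2$ \cite[Chapter 3]{Lannes}, and $G_{0,\beta}e_k=\Omega_ke_k$. We need analyticity only in the energy space.

\begin{lemm}\label{lem:DN}
Near any point $(0,\beta_0)$ with $\beta_0>0$, the map $(\eps,\beta)\mapsto G_{\eps,\beta}$ is analytic with values in the bounded operators from $H^{1/2}$ to $H^{-1/2}$. For real $(\eps,\beta)$ the operator $G_{\eps,\beta}$ is symmetric.
\end{lemm}

\begin{proof}
Map the strip $\Sigma=\T\times(-h,0)$ onto the fluid domain by $(x,w)\mapsto(x,w+(1+w/h)\eta^*(x))$. The form $\iint(\nabla\phi\cdot\nabla\bar\chi+\beta\phi\bar\chi)\,dx\,dz$ becomes a coercive Hermitian form on $H^1(\Sigma)$. Its coefficients are polynomials in $w,\beta,\eta^*,\eta^*_x$ and $(1+\eta^*/h)^{-1}$, so they are analytic in $(\eps,\beta)$ with values in $L^\infty$. By the Lax--Milgram theorem, the form defines an analytic family of isomorphisms $\mathcal A:H^1(\Sigma)\to H^1(\Sigma)^*$.

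Let $\operatorname{tr}:H^1(\Sigma)\to H^{1/2}$ be the trace at $w=0$. By Green's formula, $N=\operatorname{tr}\mathcal A^{-1}\operatorname{tr}^*:H^{-1/2}\to H^{1/2}$ is the Neumann-to-Dirichlet map of \eqref{elliptic}. It is analytic and symmetric. At $\eps=0$ it is the multiplier $1/\Omega_k$, which is an isomorphism. Hence $G_{\eps,\beta}=N^{-1}$ is analytic and symmetric.
\end{proof}

\subsection{The reformulated instability problem}
We set $\lambda=i\mu$ and define
\begin{equation}\label{def:P}
\cP=\cP(\mu,\eps,\beta)=G_{\eps,\beta}-(Dp-\mu)\,a^{-1}(pD-\mu):H^1\to H^{-1},
\end{equation}
where $Dp$ is the operator $v\mapsto D(pv)$. This family is analytic, and it is symmetric for real $(\mu,\eps,\beta)$.

\begin{lemm}\label{lem:pencil}
Let $\mu\in\C$. If $\cP v=0$ for some nonzero $v\in H^1$, then $i\mu$ is an eigenvalue of $\cL_{h,\eps,\beta}$.
\end{lemm}

\begin{proof}
Put $v_1=ia^{-1}(pD-\mu)v\in L^2$. This definition and the equation $\cP v=0$ read
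\[
-av_1+p\,\p_xv=i\mu v,\qquad \p_x(pv_1)+G_{\eps,\beta}v=i\mu v_1.
\]
Since $G_{\eps,\beta}v\in L^2$ and $p>0$, the second equation gives $v_1\in H^1$. Thus $(v_1,v)$ is an eigenvector.
\end{proof}

\section{Resonance condition and the reduced matrix}\label{sec:res}

\subsection{Resonance condition}
At $\eps=0$ the operator $\cP$ is the Fourier multiplier $\cP^{(0)}$ with symbol
\begin{equation}\label{def:d}
d_k(\mu,\beta)=\Omega_k-(c_0k-\mu)^2=-(\mu-c_0k-\gamma_k)(\mu-c_0k+\gamma_k).
\end{equation}

\begin{lemm}\label{lem:res}
For each $h>0$, equation \eqref{resonance}, that is, $\gamma_1+\gamma_2=3c_0$, has exactly one solution $\beta_*>-1$. It is positive and analytic in $h$. Moreover, $d_k(\sigma,\beta_*)=0$ if and only if $k\in\{1,-2\}$.
\end{lemm}

\begin{proof}
Let $\omega(r)=\sqrt{r\tanh(hr)}$, so that $\gamma_k=\omega(\rho_k)$ and $c_0=\omega(1)$. For $r>0$ we have $\omega'>0$, and $\omega(r)/r$ is strictly decreasing. Hence
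\begin{equation}\label{subadd}
\omega(r+1)<\omega(r)+c_0\qquad(r>0).
\end{equation}
The sum $\gamma_1+\gamma_2$ has a positive derivative for $\beta>-1$ and tends to infinity with $\beta$. At $\beta=0$ it equals $\omega(1)+\omega(2)<3c_0$. This gives existence, uniqueness and positivity, and the implicit function theorem gives analyticity.

Since $|\rho_{k+1}-\rho_k|\le1$, \eqref{subadd} implies $|\gamma_{k+1}-\gamma_k|<c_0$. Both sequences $c_0k\pm\gamma_k$ are therefore strictly increasing in $k\in\Z$. So $c_0k-\gamma_k=\sigma$ only for $k=1$, and $c_0k+\gamma_k=\sigma$ only for $k=-2$.
\end{proof}

\subsection{The reduced matrix}
Let $(\mu,\eps,\beta)$ be close to $(\sigma,0,\beta_*)$, and let $\Pi$ be the orthogonal projection onto the span of $e_1$ and $e_{-2}$. Let $R$ be the multiplier with symbol $1/d_k$ for $k\notin\{1,-2\}$ and $0$ for $k\in\{1,-2\}$. By Lemma \ref{lem:res}, and since $d_k\sim-c_0^2k^2$ for large $|k|$, the operator $R:H^{-1}\to H^1$ is bounded and analytic in $(\mu,\beta)$. With $W=\cP-\cP^{(0)}=O(\eps)$, we define the Schur complement
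\begin{equation}\label{def:M}
M=\Pi\big(\cP^{(0)}+W(I+RW)^{-1}\big)\Pi=\Pi\big(\cP^{(0)}+W-WRW+WRWRW-\cdots\big)\Pi.
\end{equation}
This is a $2\times2$ matrix indexed by $\{1,-2\}$. It is analytic in $(\mu,\eps,\beta)$ and Hermitian when these are real.

\begin{lemm}\label{lem:Schur}
If $\mu\in\C$ is close to $\sigma$ and $\det M=0$, then $i\mu$ is an eigenvalue of $\cL_{h,\eps,\beta}$.
\end{lemm}

\begin{proof}
Take $u=\Pi u\ne0$ with $Mu=0$, and set $v=(I+RW)^{-1}u\ne0$. Then $v=u-RWv$ and $\cP^{(0)}R=I-\Pi$, so
\[
\cP v=\cP^{(0)}u-(I-\Pi)Wv+Wv=Mu=0.
\]
Now apply Lemma \ref{lem:pencil}.
\end{proof}

\section{Third-order expansions}\label{sec:exp}

We need only the shape of the expansions. Write $\cP=\sum\eps^n\cP^{(n)}$ and $G_{\eps,\beta}=\sum\eps^nG^{(n)}$, and let
\[
I_n=\{-n,-n+2,\dots,n\},\qquad\text{so that}\quad I_n+I_m= I_{n+m}.
\]
The polynomials in this section do not depend on $h$. When we speak of their degree in $\beta$, the $\Omega_j$ are treated as separate variables.

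\subsection{Expansion of $\cP$}

\begin{lemm}\label{lem:entries}
Let $0\le n\le3$ and $k,l\in\Z$.
\begin{enumerate}
\item[(i)] $\cP^{(n)}_{l,k}=0$ unless $l-k\in I_n$.
\item[(ii)] $\cP^{(n)}_{k-n,k}$ is a polynomial over $\cR$ in $\beta,\mu,\Omega_{k-n},\dots,\Omega_k$, of degree at most $(n+1)/2$ in $\beta$.
\item[(iii)] For $n=1$, the coefficient of $\beta$ in this polynomial is $1/2$.
\end{enumerate}
\end{lemm}

\begin{proof}
Call a series $\sum\eps^nf_n(x)$ \emph{admissible} if, for $n\le3$, $f_n$ is a trigonometric polynomial with frequencies in $I_n$ and coefficients in $\cR$. Admissibility is preserved by sums, products and $\p_x$, and by taking the reciprocal when $f_0=1$. By Theorem \ref{theo:Stokes} and \eqref{pa}, $\eta^*$, $p$ and $a^{-1}$ are admissible. The $(l,k)$ entry of $(Dp-\mu)a^{-1}(pD-\mu)$ is the $(l-k)$th Fourier coefficient of $(lp-\mu)(kp-\mu)/a$. So this operator satisfies (i) and (ii), and it does not involve $\beta$. It remains to prove (i)--(iii) for $G^{(n)}$.

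Let $E(z)=\cosh(\rho_k(z+h))/\cosh(\rho_kh)$. Taking $\phi=E(z)e_k$ in \eqref{elliptic}, we get
\begin{equation}\label{CSidentity}
G_{\eps,\beta}\big(E(\eta^*)e_k\big)=\big(E'(\eta^*)-ik\eta^*_xE(\eta^*)\big)e_k.
\end{equation}
We have $E(0)=1$, $E'(0)=\Omega_k$ and $E''=(k^2+\beta)E$. Thus the $j$th derivative of $E$ at $0$ is a polynomial in $\beta$ and $\Omega_k$ of degree at most $j/2$ in $\beta$. Expand
\[
E(\eta^*)=\sum\eps^nu_n,\qquad E'(\eta^*)-ik\eta^*_xE(\eta^*)=\sum\eps^nw_n.
\]
Since $\eta^*=O(\eps)$ is admissible, for $n\le3$ the functions $u_n$ and $w_n$ have frequencies in $I_n$. Their coefficients are polynomials over $\cR$ in $\beta$ and $\Omega_k$, of degree in $\beta$ at most $n/2$ and $(n+1)/2$ respectively. As $u_0=1$, the terms of order $\eps^n$ in \eqref{CSidentity} give
\[
G^{(n)}e_k=w_ne_k-\sum_{j=1}^nG^{(n-j)}(u_je_k).
\]
Induction on $n$ proves (i). By (i), only the frequency $-j$ of $u_j$ contributes to the coefficient of $e_{k-n}$, so that
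\begin{equation}\label{recursion}
G^{(n)}_{k-n,k}=\widehat{w_n}(-n)-\sum_{j=1}^n\widehat{u_j}(-j)\,G^{(n-j)}_{k-n,k-j},\qquad G^{(0)}_{k,k}=\Omega_k.
\end{equation}
Induction now proves (ii), because $j/2+(n-j+1)/2=(n+1)/2$. Finally, $u_1=\Omega_k\cos x$ and $w_1=(k^2+\beta)\cos x+ik\sin x$. Hence
\[
G^{(1)}_{k-1,k}=\tfrac12\big(\beta+k^2-k-\Omega_{k-1}\Omega_k\big),
\]
which gives (iii).
\end{proof}

\subsection{Expansion of $M$}
Define
\begin{equation}\label{def:X}
X(h)=(c_0,\gamma_1,\Omega_0,\beta)\big|_{\beta=\beta_*(h)}\in\R^4.
\end{equation}

\begin{prop}\label{prop:M}
There are analytic functions $m_1(\mu,\beta)$, $m_{-2}(\mu,\beta)$ and $\tilde b(\mu,\eps,\beta)$ such that
\begin{equation}\label{expand:M}
M_{k,k}=d_k+\eps^2m_k+O(\eps^4)\quad(k=1,-2),\qquad M_{-2,1}=\eps^3\,\tilde b.
\end{equation}
Let $b(h)=\tilde b(\sigma,0,\beta_*)$. There is a nonzero polynomial $Q$ in four variables, independent of $h$, such that $b(h)=0$ implies $Q(X(h))=0$.
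\end{prop}

\begin{proof}
Since $R$ is diagonal, Lemma \ref{lem:entries}(i) and \eqref{def:M} show that, for $n\le3$, the coefficient of $\eps^n$ in $M_{l,k}$ vanishes unless $l-k\in I_n$. This proves \eqref{expand:M}.

To lower the frequency from $1$ to $-2$ at order $\eps^3$, each factor $\cP^{(n)}$ in \eqref{def:M} must lower it by exactly $n$. Hence
\begin{equation}\label{def:b}
b=\cP^{(3)}_{-2,1}-\frac{\cP^{(2)}_{-2,0}\,\cP^{(1)}_{0,1}}{d_0}-\frac{\cP^{(1)}_{-2,-1}\,\cP^{(2)}_{-1,1}}{d_{-1}}+\frac{\cP^{(1)}_{-2,-1}\,\cP^{(1)}_{-1,0}\,\cP^{(1)}_{0,1}}{d_{-1}\,d_0},
\end{equation}
evaluated at $(\mu,\beta)=(\sigma,\beta_*)$. At this point, by \eqref{resonance},
\[
\mu=c_0-\gamma_1,\qquad\Omega_{\pm1}=\gamma_1^2,\qquad\Omega_{-2}=(3c_0-\gamma_1)^2.
\]
So $\mu$, all the $\Omega_j$ that occur, and the denominators $d_0=\Omega_0-\mu^2$ and $d_{-1}=\Omega_{-1}-(c_0+\mu)^2$ are polynomials in $c_0,\gamma_1,\Omega_0$ alone.

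By Lemma \ref{lem:entries}(ii), the entries of orders $1,2,3$ in \eqref{def:b} have degrees at most $1,1,2$ in $\beta$. The first three numerators therefore have degree at most $2$. By Lemma \ref{lem:entries}(iii), the last numerator has leading term $\beta^3/8$. Consequently
\[
8\,d_{-1}d_0\,b=\beta_*^3+Q_2\beta_*^2+Q_1\beta_*+Q_0,
\]
where $Q_0,Q_1,Q_2$ are polynomials over $\cR$ in $\gamma_1$ and $\Omega_0$. Multiplying the right side by a common denominator of their coefficients, we obtain $Q$. It is nonzero because its coefficient of $\beta^3$ is that denominator.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

We first show that $Q(X(h))$ has finitely many zeros. As $h\to\infty$, the increasing function $\gamma_1+\gamma_2-3c_0$ of $\beta$ converges pointwise to $(1+\beta)^{1/4}+(4+\beta)^{1/4}-3$. Hence $\beta_*(h)$ converges to the root $\beta_\infty>0$ of the latter function. Put $\xi=(1+\beta_\infty)^{1/4}$ and
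\[
r(\beta)=\big(1,\sqrt\beta,\sqrt{1+\beta},\sqrt{4+\beta}\big).
\]
Then $X(h)\to X_\infty=(1,\xi,\sqrt{\beta_\infty},\beta_\infty)$, and
\[
r^\infty:=r(\beta_\infty)=\big(1,\sqrt{\xi^4-1},\,\xi^2,\,(3-\xi)^2\big).
\]

\begin{lemm}\label{lem:rates}
The four components of $r^\infty$ are linearly independent over $\Q$.
\end{lemm}

\begin{proof}
The identity $(3-\xi)^4-\xi^4=3$ says that $\xi$ is a root of $g(x)=2x^3-9x^2+18x-13$. This cubic is irreducible over $\Q$, because $u=3-2x$ transforms $-4g$ into $u^3+9u-2$, and none of $\pm1,\pm2$ is a root. Thus $1,\xi^2,(3-\xi)^2$ form a basis of the cubic field $\Q(\xi)$.

It remains to see that $\xi^4-1$ is not a square in $\Q(\xi)$. Its norm is
\[
\frac{g(1)\,g(-1)\,g(i)\,g(-i)}{2^4}=\frac{(-2)(-42)\,|-4+16i|^2}{16}=2^2\cdot3\cdot7\cdot17,
\]
which is not a square in $\Q$.
\end{proof}

\begin{prop}\label{prop:indep}
For every nonzero complex polynomial $Q$ in four variables, the function $Q(X(h))$ has only finitely many zeros in $(0,\infty)$.
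\end{prop}

\begin{proof}
\textbf{1.} We introduce coordinates near $X_\infty$. For independent variables $(c,\gamma,\Omega,\beta)$, let $w=(c^2,\Omega,\gamma^2,(3c-\gamma)^2)$ and define
\[
\Phi(c,\gamma,\Omega,\beta)=\Big(\frac{r_j(\beta)-w_j}{r_j(\beta)+w_j}\Big)_{1\le j\le4}.
\]
At $X(h)$ we have $w_j=r_j\tanh(hr_j)$ for every $j$, by \eqref{notation} and \eqref{resonance}. Therefore
\begin{equation}\label{exponentials}
\Phi(X(h))=\big(e^{-2hr_j(\beta_*(h))}\big)_{1\le j\le4}.
\end{equation}
At $X_\infty$ we have $w=r^\infty$, so $\Phi(X_\infty)=0$. A vector in the kernel of $d\Phi(X_\infty)$ satisfies $dw=dr$. The first component gives $dc=0$. The last two then give $d\beta=4\xi^3d\gamma=-4(3-\xi)^3d\gamma$, so $d\beta=d\gamma=0$. The second gives $d\Omega=0$.

Thus $\Phi$ is an analytic diffeomorphism near $X_\infty$. It follows that
\[
Q\circ\Phi^{-1}(q)=\sum_{n\in\Z_{\ge0}^4}f_nq^n
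\]
is a convergent power series whose support $S=\{n:f_n\ne0\}$ is not empty.

\textbf{2.} We show that there are no zeros for large $h$. Write $|n|=n_1+\dots+n_4$. The numbers $n\cdot r^\infty$ are distinct by Lemma \ref{lem:rates}, and $n\cdot r^\infty\ge|n|\min_jr_j^\infty$. So they attain their minimum over $S$ at a unique point $m$, and there is $\ell>0$ such that
\[
(n-m)\cdot r^\infty\ge2\ell(1+|n|)\qquad\text{for all }n\in S\setminus\{m\}.
\]
Since $r(\beta_*(h))\to r^\infty$, for large $h$ we have $(n-m)\cdot r(\beta_*(h))\ge\ell(1+|n|)$, simultaneously for all these $n$. By \eqref{exponentials},
\[
\Big|e^{2h\,m\cdot r(\beta_*(h))}\,Q(X(h))-f_m\Big|\le\sum_n|f_n|\,e^{-2\ell h(1+|n|)}\longrightarrow0\qquad\text{as }h\to\infty.
\]
As $f_m\ne0$, we conclude that $Q(X(h))\ne0$ for large $h$.

\textbf{3.} We show that $X$ is analytic in $\sqrt h$ at $h=0$. The function $\tau(y)=\tanh(\sqrt y)/\sqrt y$ is analytic at $y=0$, with $\tau(0)=1$, and
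\begin{equation}\label{shallow}
c_0^2=h\,\tau(h^2),\qquad\Omega_k=h\,(k^2+\beta)\,\tau\big(h^2(k^2+\beta)\big).
\end{equation}
Hence the equation $(\gamma_1+\gamma_2-3c_0)/\sqrt h=0$ is analytic near $(h,\beta)=(0,0)$. At $h=0$ it reads $\sqrt{1+\beta}+\sqrt{4+\beta}=3$, which has the simple root $\beta=0$. By the implicit function theorem and the uniqueness in Lemma \ref{lem:res}, $\beta_*$ extends analytically across $h=0$ with $\beta_*(0)=0$. By \eqref{shallow}, $X(t^2)$ extends analytically from $t>0$ across $t=0$.

Therefore $t\mapsto Q(X(t^2))$ extends to an analytic function on an open interval containing $[0,\infty)$. By Step 2 it is not identically zero and its zeros in $[0,\infty)$ lie in a compact set. So there are finitely many of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
By Propositions \ref{prop:M} and \ref{prop:indep}, $b=b(h)\ne0$ for all but finitely many $h$. Fix such a depth, and write $\beta=\beta_*+\delta$ and $\mu=\sigma+\nu$. Below, $\gamma_1$, $\gamma_2$ and their derivatives are evaluated at $\beta_*$ unless another argument is shown.

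\textbf{1. The diagonal entries.} At $(\sigma,\beta_*)$ we have $\p_\mu d_1=2\gamma_1$ and $\p_\mu d_{-2}=-2\gamma_2$. By the implicit function theorem,
\[
M_{k,k}=U_k(\nu,\eps,\delta)\,\big(\nu-\nu_k(\eps,\delta)\big),\qquad k=1,-2,
\]
where $U_k$ and $\nu_k$ are analytic, real for real arguments, and $U_1(0)=2\gamma_1$, $U_{-2}(0)=-2\gamma_2$. By \eqref{def:d},
\[
\nu_1(0,\delta)=\gamma_1-\gamma_1(\beta_*+\delta),\qquad\nu_{-2}(0,\delta)=\gamma_2(\beta_*+\delta)-\gamma_2.
\]
By \eqref{expand:M}, $\nu_k(\eps,\delta)$ has no terms of order $1$ or $3$ in $\eps$. Hence, for some real constants $C_k$,
\begin{equation}\label{nuk}
\nu_k=A_k\delta+C_k\eps^2+O(\delta^2+\eps^4),\qquad A_1=-\p_\beta\gamma_1<0<A_{-2}=\p_\beta\gamma_2.
\end{equation}

\textbf{2. The determinant.} For real arguments $M_{1,-2}=\overline{M_{-2,1}}$. So \eqref{expand:M} gives
\[
F:=\frac{\det M}{U_1U_{-2}}=(\nu-\nu_1)(\nu-\nu_{-2})+\eps^6K(\nu,\eps,\delta),\qquad K(0)=\frac{|b|^2}{4\gamma_1\gamma_2}>0,
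\]
where $K$ is analytic and real for real arguments.

Since $F(\nu,0,0)=\nu^2$, the Weierstrass division theorem \cite[Section 6.1]{Hormander} gives unique analytic germs $Y(\nu,\eps,\delta)$, $K_0(\eps,\delta)$, $K_1(\eps,\delta)$ such that $K=YF+K_0+K_1\nu$. By uniqueness they are real for real arguments, and $K_0(0)=K(0)$. Therefore
\[
(1-\eps^6Y)F=(\nu-\nu_1)(\nu-\nu_{-2})+\eps^6(K_0+K_1\nu)=\Big(\nu-\frac T2\Big)^2+\frac\Delta4,
\]
where $T=\nu_1+\nu_{-2}-\eps^6K_1$ and
\begin{equation}\label{Delta}
\Delta=4(\nu_1\nu_{-2}+\eps^6K_0)-T^2=-(\nu_{-2}-\nu_1)^2+\eps^6\Big(\frac{|b|^2}{\gamma_1\gamma_2}+O(|\eps|+|\delta|)\Big).
\end{equation}
The functions $T$ and $\Delta$ are real-valued and real analytic, and \eqref{nuk} gives the stated bounds on them. For small $(\eps,\delta)$, the two complex roots $\nu$ of the quadratic are small, so they are zeros of $\det M$. By Lemma \ref{lem:Schur}, the numbers $i(\sigma+\nu)$ are eigenvalues. They are exactly the numbers \eqref{eigenvalues}.

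\textbf{3. The instability.} Let $A=A_{-2}-A_1>0$ and
\[
\kappa_0=\frac{C_1-C_{-2}}{A},\qquad\kappa_1=\frac{|b|}{A\sqrt{\gamma_1\gamma_2}}>0.
\]
Along \eqref{curve}, formula \eqref{nuk} gives $\nu_{-2}-\nu_1=A\theta\eps^3+O(\eps^4)$. By \eqref{Delta},
\begin{equation}\label{Deltacurve}
\Delta=A^2(\kappa_1^2-\theta^2)\,\eps^6+O(|\eps|^7).
\end{equation}
For $|\theta|<\kappa_1$ and small $\eps\ne0$ this is positive, and $\operatorname{Re}\lambda_+=\frac12\sqrt\Delta$ is of exact order $|\eps|^3$.
\end{proof}

Inserting \eqref{nuk} and \eqref{Deltacurve} into \eqref{eigenvalues}, we recover the ellipse of \cite{CNS2} in parametric form.

\begin{coro}\label{cor:ellipse}
If $b(h)\ne0$, then along \eqref{curve}, for each $|\theta|<\kappa_1$,
\[
\lambda_\pm=i\Big[\sigma+(A_1\kappa_0+C_1)\,\eps^2+\frac{A_1+A_{-2}}2\,\theta\eps^3\Big]\pm\frac A2\sqrt{\kappa_1^2-\theta^2}\;|\eps|^3+O(\eps^4).
\]
\end{coro}

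\begin{rema}
The following numerical check is not part of the proof. By Corollary \ref{cor:ellipse}, the largest growth rate is asymptotic to $|b|\,|\eps|^3/(2\sqrt{\gamma_1\gamma_2})$. In the limit $h\to\infty$, using \eqref{recursion}, the four terms of \eqref{def:b} multiplied by $8$ are approximately $-15.371$, $-1.096$, $4.372$ and $0.252$. This gives $|b|/(2\sqrt{\gamma_1\gamma_2})\approx0.4948$, in agreement with the value $|b_{3,0,\infty}|=0.49476\ldots$ reported in \cite{CNS2}.
\end{rema}

\end{document}
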